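# A short proof of the Lift Theorem for partial fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lift Theorem of Pendavingh and van Zwam says that a matrix over a partial field can be lifted along a homomorphism, with prescribed cross ratios, unless a minor with five or seven elements prevents it. We give a short, self-contained proof of the full theorem. It uses only pivots, a spanning tree and shortest paths.

## 1. The theorem

A *partial field* is a set $\mathbb P=\Gamma\cup\{0\}$, where $\Gamma$ is a group of units of a nonzero commutative ring and $-1\in\Gamma$. A *homomorphism* preserves products, and those sums that lie in the partial field. The set of *fundamental elements* is $\mathcal F(\mathbb P)=\{p\in\mathbb P:1-p\in\mathbb P\}$. A *$\mathbb P$-matrix* is a matrix all of whose subdeterminants lie in $\mathbb P$.

Rows and columns are labelled by disjoint finite sets, and their order is immaterial. We write $D-v$ for $D$ with the row or column $v$ deleted. We write $D\sim D'$ if $D'$ arises from $D$ by *scaling* rows and columns by nonzero elements of the partial field. The *pivot* on an entry $D_{xy}=\alpha\ne0$ is

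$$
D=\begin{pmatrix}\alpha&r\\ s&E\end{pmatrix}\ \longmapsto\
D^{xy}=\begin{pmatrix}\alpha^{-1}&\alpha^{-1}r\\-\alpha^{-1}s&E-\alpha^{-1}sr\end{pmatrix}.
$$

Here row $x$ and column $y$ are written first, and the pivot exchanges these two labels. A *minor* of $D$ is a matrix obtained from it by pivots, scalings and deletions.

The bipartite graph $G(D)$ joins row $x$ to column $y$ when $D_{xy}\neq0$. A *hole* is an induced cycle. The *signature* of a cycle $C=x_1y_1\cdots x_ky_k$, where the $x_i$ are rows and $x_{k+1}=x_1$, is

$$
\sigma_D(C)=(-1)^k\prod_{i=1}^k \frac{D_{x_iy_i}}{D_{x_{i+1}y_i}} .
$$

It is unchanged by scaling, and inverted by reversing $C$. In a $\mathbb P$-matrix the signature of a hole is fundamental, since the determinant of the hole is $1-\sigma_D(C)$ times an element of $\Gamma$.

Fix a homomorphism $\varphi:\widehat{\mathbb P}\to\mathbb P$ and a *lifting function*. This is a map $p\mapsto p^\uparrow$ from $\mathcal F(\mathbb P)$ to $\widehat{\mathbb P}$ such that

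$$
\varphi(p^\uparrow)=p,\qquad (1-p)^\uparrow=1-p^\uparrow,\qquad (1/p)^\uparrow=1/p^\uparrow\quad(p\ne0).
$$

A *local lift* of a $\mathbb P$-matrix $A$ is a $\widehat{\mathbb P}$-matrix $D$ such that $\varphi(D)\sim A$ and $\sigma_D(C)=\sigma_A(C)^\uparrow$ for every hole $C$. It is a *global lift* if every $D'$ obtained from $D$ by pivots and scalings is a local lift of $\varphi(D')$.

The *test matrices* are

$$
F=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&p&q\end{pmatrix}\quad\text{with distinct }p,q\in\mathcal F(\mathbb P)\setminus\{0,1\},
$$

and their transposes.

**Lift Theorem** ([8, Theorem 3.5]). *For every $\mathbb P$-matrix $A$, exactly one of the following holds.*

1. *$A$ has a global lift.*
2. *Some minor of $A$ is a test matrix that has no local lift.*

We have used the definition of a partial field from [9]. The paper [8] uses the equivalent axioms of Semple and Whittle [10]. Our proof does not depend on that equivalence. It needs only the usual behaviour of determinants under transposition and elementary row operations, so it can also be read in the axiomatic setting of [8], with "lies in $\mathbb P$" meaning "is defined".

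## 2. Previous proofs, and what is new

For $\mathbb P=\mathrm{GF}(2)$ and $\widehat{\mathbb P}=\{0,\pm1\}\subset\mathbb Z$, the theorem is Tutte's excluded-minor characterization of the regular matroids among the binary ones [11]. Gerards [5] gave a short proof of that case. I know of two approaches to the general case.

Pendavingh and van Zwam [8] (see also [12]) extend Gerards' method. They reduce to 2-connected graphs by a lemma on 2-sums, construct a special spanning tree using Menger's theorem, and glue the lifts of three submatrices. One case analysis shows that the result is a local lift, and a second shows that it is global. Besides its auxiliary lemmas, their proof has ten claims and three subclaims.

Baker and Lorscheid [2] prove lift theorems in the wider setting of pastures, which we do not treat. They rely on the presentation of the inner Tutte group by Gelfand, Rybnikov and Stone [4], which in turn rests on Tutte's homotopy theorem. Baker, Jin and Lorscheid [1] recently gave a self-contained account of this machinery, still by way of the homotopy theorem.

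The contribution here is a simpler proof. Like [8], it borrows from Gerards the ideas of deleting leaves of a spanning tree and shortening a path by pivots. Gluing representations of two deletions also appears in Kahn and Seymour [6]. Lemma 1 is Camion's uniqueness argument [3], used in [8] as well. The savings come from three changes.

- **The second case analysis disappears.** A local lift of a smaller matrix is automatically global, by induction and uniqueness. We apply this to the deletion of each element in turn. The few lines of Step 4 replace the whole analysis of "bad-pivot pairs" in [8] (Claims 3.5.8–3.5.10 and the computation after them).
- **Ordinary connectivity suffices.** We glue two column deletions and treat together all pivots that avoid those columns. The 2-sum lemma and the spanning-tree lemma of [8] (Lemmas 3.7 and 3.6) are not needed.
- **One observation produces $F$.** Two affine functions have zero sets that cover $\{0,1\}^2$, which forces each to vanish on a diagonal. This replaces the three subclaims and the cross-ratio calculations of [8, Claim 3.5.7].

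Everything needed beyond elementary linear algebra is proved below.

## 3. Preliminaries

### Scaling and pivoting

These facts are standard (see [7, 10]). Given a maximal spanning forest $T$ of $G(D)$, there is a unique matrix $D'\sim D$ whose entries on $T$ are all $1$. To obtain it, scale outwards from a root of each tree. Every other nonzero entry is then determined by the signature of the cycle it closes with $T$. We call this *normalizing on $T$*.

**(P1)** By the formula, a pivot is undone by pivoting again in the same position. It commutes with deleting other rows and columns, and with $\varphi$ as long as all entries lie in $\widehat{\mathbb P}$. Up to scaling, it commutes with scaling and transposition. It preserves block-diagonal form, so it does not affect whether $G(D)$ is connected.

**(P2)** A pivot is a row reduction of $[I\mid D]$, whose maximal subdeterminants are, up to sign, the subdeterminants of $D$. Hence minors of $\mathbb P$-matrices are $\mathbb P$-matrices. For square $D$ we have $\det D=\pm D_{xy}\det(D^{xy}-x-y)$.

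**(P3)** *If $D'$ arises from a $\mathbb P$-matrix $D$ by pivots, and $v$ is a column of both, then $D'-v$ arises from $D-v$ by pivots.*

Indeed, let $X$ and $X'$ be the sets of row labels. The matrix $D'$ is determined by $X'$, since $[I\mid D']$ is the row reduction of $[I\mid D]$ with the identity in the columns $X'$. If $X\ne X'$, the submatrix $D[X\setminus X',X'\setminus X]$ is nonsingular, so it has a nonzero entry. Pivoting there brings $X$ closer to $X'$ and does not involve $v$. Repeat.

**(P4)** *Pivoting on an inner edge of an induced path, or on an edge of a hole of length at least six, shortens the path or hole by two. The signature of the hole is unchanged.*

Indeed, let $u,x,y,w$ be consecutive vertices, with $x$ a row, and pivot on $xy$. Among the vertices of the path or hole other than $x$ and $y$, only the entry $wu$ changes. It changes from $0$ to $-D_{wy}D_{xu}/D_{xy}$.

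### Good and bad holes

Since $\varphi(1^\uparrow)=1$, the map $\varphi$ fixes $0$ and $\pm1$ and sends nonzero elements to nonzero elements. Thus $0^\uparrow=0$ and $1^\uparrow=1$. Put

$$L=\{p^\uparrow:p\in\mathcal F(\mathbb P)\}\subseteq\widehat{\mathbb P}.$$

The set $L$ contains $0$ and $1$, and is closed under $t\mapsto1-t$ and, for $t\ne0$, under $t\mapsto1/t$. Every $t\in L$ satisfies $t=\varphi(t)^\uparrow$.

In a matrix with entries in $\widehat{\mathbb P}$, call a hole *good* if its signature lies in $L$, and *bad* otherwise. Call the matrix *clean* if it is a $\widehat{\mathbb P}$-matrix with no bad hole. Since $\varphi$ carries signatures to signatures, the definitions become:

> A local lift of $A$ is a clean matrix $D$ with $\varphi(D)\sim A$. It is global if it stays clean under every sequence of pivots.

By (P1), if $A$ has a global lift, then so do its transpose and all its minors.

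**Lemma 1.** *Any two local lifts of $A$ differ by scaling. In particular, if $A$ has a global lift, then every local lift of $A$ is global.*

*Proof.* Normalize both lifts on the same forest $T$, and let $H\supseteq T$ consist of the edges on which they agree. Suppose some edge is not in $H$. Choose such an edge $xy$ whose ends are closest in $H$, and let $C$ consist of $xy$ and a shortest $x$–$y$ path in $H$. A chord of $C$ in $H$ would shorten the path, and a chord outside $H$ would have closer ends. So $C$ is a hole. Both lifts give it the signature $\sigma_A(C)^\uparrow$, and they agree on all its other edges. Hence they agree on $xy$, a contradiction. ∎

A *rectangle* is a hole of length four, that is, a $2\times2$ submatrix without zeros.

**Lemma 2.** *Let $Z$ be a set of at most two columns of $D$. Consider all matrices obtained from $D$ by zero or more pivots in columns outside $Z$. If they all have entries in $\widehat{\mathbb P}$ and no bad rectangle, then they are all clean.*

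*Proof.* Otherwise one of them has a $k\times k$ submatrix $S$ that is a bad hole or has determinant outside $\widehat{\mathbb P}$. Choose $k$ minimal. A $2\times 2$ determinant is, up to sign, a product of entries, multiplied in the case of a rectangle by $1-\sigma\in L$. So $k\ge3$, and $S$ has a column outside $Z$. This column of $S$ has a nonzero entry. Pivoting on it gives a smaller such submatrix, by (P4) or (P2). ∎

## 4. Proof of the Lift Theorem

The two alternatives exclude each other, because global lifts pass to minors. So assume that every test matrix that is a minor of $A$ has a local lift. We construct a global lift of $A$ by induction on the number of rows plus columns. The assumption passes to minors, so every smaller minor of $A$ has a global lift. We are free to scale, pivot and transpose $A$.

### Step 1. Choosing two columns

If $G(A)$ is disconnected, take the direct sum of global lifts of its blocks. So let $G(A)$ be connected.

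Suppose $A$ has at most two rows and at most two columns. After scaling, it is a submatrix of $\left(\begin{smallmatrix}1&1\\1&p\end{smallmatrix}\right)$ for some $p\in\mathcal F(\mathbb P)$, and this matrix has the local lift $\left(\begin{smallmatrix}1&1\\1&p^\uparrow\end{smallmatrix}\right)$. The lift is global: if pivoting on $\alpha$ turns a clean matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ into a rectangle, that rectangle has signature $1-\alpha\delta/(\beta\gamma)\in L$.

Otherwise we may assume that $G(A)$ has a vertex of degree at least three. For if it has none, it is a path or an even cycle with at least five vertices, so it contains an induced path $v_1\cdots v_5$. Pivoting on the edge $v_2v_3$ makes $v_4$ adjacent to $v_1$, $v_2$ and $v_5$.

Extend three edges at such a vertex to a spanning tree $T$. This tree has at least three leaves. Transposing if necessary, we may assume that two of them, $a$ and $b$, are columns.

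### Step 2. Gluing

Normalize $A$ on $T$. Take global lifts of $A-a$ and $A-b$, normalized on the trees $T-a$ and $T-b$. Their images under $\varphi$ are exactly $A-a$ and $A-b$, by uniqueness of normalization. By Lemma 1 they agree on their common columns, since both are normalized there on $T-a-b$. So they combine into one matrix $\widehat A$ with $\varphi(\widehat A)=A$.

Let $\mathcal C$ be the set of matrices obtained from $\widehat A$ by scalings and by pivots in columns other than $a$ and $b$. By (P1), every $D\in\mathcal C$ has these properties:

- $D-a$ and $D-b$ are clean, so all entries of $D$ lie in $\widehat{\mathbb P}$;
- $\varphi(D)$ is a minor of $A$;
- $G(D-a-b)$ is connected.

### Step 3. No member of $\mathcal C$ has a bad rectangle

The smaller test matrices give the following rule.

> $(\ast)$ In a $2\times3$ or $3\times2$ submatrix of $D\in\mathcal C$ without zeros, if two of the three rectangles are good, then so is the third.

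To see this, scale the submatrix to $S=\left(\begin{smallmatrix}1&1&1\\1&s&t\end{smallmatrix}\right)$ or its transpose, with $s,t\in L$. We need $s/t\in L$. This is clear unless $1,s,t$ are distinct. In that case $\varphi(S)$ is a test matrix, so it has a local lift. Normalized like $S$, that lift has remaining entries $\varphi(s)^\uparrow=s$ and $\varphi(t)^\uparrow=t$. So $S$ is clean, which proves $(\ast)$.

Suppose now that some $D\in\mathcal C$ has a bad rectangle. Its columns must be $a$ and $b$. Call its rows $c$ and $d$. Choose $D,c,d$ to minimize the distance $k$ from $c$ to $d$ in $G(D-a-b)$. This distance is finite and even.

**Case $k=2$.** The rows $c$ and $d$ have a common neighbour $y\ne a,b$. In these rows, the rectangles on columns $y,a$ and on columns $y,b$ are good. This contradicts $(\ast)$.

**Case $k\ge6$.** Take a shortest path $c,y_1,x_1,y_2,x_2,y_3,\dots$ from $c$ to $d$, and pivot on $x_1y_2$. Rows $c$ and $d$ are zero in column $y_2$, so the bad rectangle is unchanged. By (P4) the distance drops, contradicting minimality.

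**Case $k=4$.** Take a shortest path $c,y,x,z,d$ and scale its entries to $1$. Then $D$ contains

$$
\begin{array}{c|cccc}
 &y&z&a&b\\ \hline
c&1&0&\alpha&\alpha'\\
d&0&1&\beta&\beta'\\
x&1&1&\gamma&\gamma'
\end{array}
\qquad\text{with }\alpha,\alpha',\beta,\beta'\ne0 .
$$

One of $\gamma,\gamma'$ is zero. Otherwise, in columns $a,b$, the rectangles on rows $c,x$ and on rows $d,x$ would be good by minimality of $k$, contradicting $(\ast)$.

Now pivot on $cy$, on $dz$, or on both. Each time the bad rectangle keeps its entries, and its two rows stay at distance two from $x$. So the same argument applies. The entries of row $x$ in columns $a$ and $b$ run through

$$
f(i,j)=\gamma-i\alpha-j\beta,\qquad g(i,j)=\gamma'-i\alpha'-j\beta',\qquad (i,j)\in\{0,1\}^2 .
$$

Thus $f$ or $g$ vanishes at each corner of the square $\{0,1\}^2$. Neither vanishes at two adjacent corners, because $\alpha,\alpha',\beta,\beta'\ne0$. So one vanishes on each diagonal. Exchanging $a$ and $b$ if necessary, we have $f(0,0)=f(1,1)=0$ and $g(1,0)=g(0,1)=0$. That is,

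$$\gamma=0,\qquad \beta=-\alpha,\qquad \alpha'=\beta'=\gamma'.$$

The bad rectangle therefore has signature $-1$, so $-1\notin L$.

Scale columns $a$ and $b$ to make $\alpha=\alpha'=1$, and pivot on $xy$:

$$
\begin{array}{c|rrrr}
 &y&z&a&b\\ \hline
c&1&0&1&1\\
d&0&1&-1&1\\
x&1&1&0&1
\end{array}
\quad\longmapsto\quad
\begin{array}{c|rrrr}
 &x&z&a&b\\ \hline
c&-1&-1&1&0\\
d&0&1&-1&1\\
y&1&1&0&1
\end{array}
$$

Negating row $c$ and column $a$ gives $F$, with rows $d,y,c$ and columns $x,a,b,z$. Applying $\varphi$ shows that $F$ is a minor of $A$, so $F$ has a local lift.

Scale that lift so that its last column consists of ones. Each other column then has two equal nonzero entries, because $1^\uparrow=1$. So the lift can be scaled to the zero–one matrix $F$ itself. Its first three columns form a hole with signature $-1$. Hence $-1\in L$, a contradiction.

### Step 4. The lift is global

By Step 3 and Lemma 2 with $Z=\{a,b\}$, every member of $\mathcal C$ is clean. In particular, $\widehat A$ is a $\widehat{\mathbb P}$-matrix.

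Let $D'$ arise from $\widehat A$ by arbitrary pivots. By (P2) its entries lie in $\widehat{\mathbb P}$. We show that every rectangle $R$ of $D'$ is good.

The graph $G(\widehat A-a-b)$ is connected and has at least two vertices. So $\widehat A$, and hence $D'$, has at least three columns. Let $v$ be a column of $D'$ outside $R$. If $v$ is a column of $\widehat A$, put $D=\widehat A$. Otherwise $v$ is a row of $\widehat A$ with a neighbour $y\ne a,b$, and we put $D=\widehat A^{vy}$. In both cases $D\in\mathcal C$, and $v$ is a column of $D$.

The matrix $D-v$ is clean, so it is a local lift of the smaller minor $\varphi(D)-v$ of $A$. By induction and Lemma 1, it is a global lift. By (P3), $D'-v$ arises from it by pivots, and so is clean. Hence $R$ is good.

Lemma 2 with $Z=\varnothing$ now shows that $\widehat A$ stays clean under every sequence of pivots. So $\widehat A$ is a global lift of $A$. ∎

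## References

1. M. Baker, T. Jin and O. Lorscheid, *A modern perspective on Tutte's homotopy theorem*, with an appendix by J. Kocutar, arXiv:2601.02582 (2026).
2. M. Baker and O. Lorscheid, *Lift theorems for representations of matroids over pastures*, J. Combin. Theory Ser. B 170 (2025), 1–55.
3. P. Camion, *Characterization of totally unimodular matrices*, Proc. Amer. Math. Soc. 16 (1965), 1068–1073.
4. I. M. Gelfand, G. L. Rybnikov and D. A. Stone, *Projective orientations of matroids*, Adv. Math. 113 (1995), 118–150.
5. A. M. H. Gerards, *A short proof of Tutte's characterization of totally unimodular matrices*, Linear Algebra Appl. 114/115 (1989), 207–212.
6. J. Kahn and P. D. Seymour, *On forbidden minors for GF(3)*, Proc. Amer. Math. Soc. 102 (1988), 437–440.
7. J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
8. R. A. Pendavingh and S. H. M. van Zwam, *Lifts of matroid representations over partial fields*, J. Combin. Theory Ser. B 100 (2010), 36–67; arXiv:0804.3263.
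9. R. A. Pendavingh and S. H. M. van Zwam, *Confinement of matroid representations to subsets of partial fields*, arXiv:0806.4487.
10. C. Semple and G. Whittle, *Partial fields and matroid representation*, Adv. in Appl. Math. 17 (1996), 184–208.
11. W. T. Tutte, *A homotopy theorem for matroids, I, II*, Trans. Amer. Math. Soc. 88 (1958), 144–174.
12. S. H. M. van Zwam, *Partial Fields in Matroid Theory*, PhD thesis, Technische Universiteit Eindhoven, 2009.
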